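\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\newtheoremstyle{numpar}{6pt}{6pt}{}{}{}{\ }{ }{}
\theoremstyle{numpar}
\newtheorem{num}{\unskip}[subsection]
\theoremstyle{plain}
\newtheorem{theorem}[num]{Theorem}
\newtheorem{lemma}[num]{Lemma}
\newtheorem{prop}[num]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[num]{Definition}
\newtheorem{example}[num]{Example}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathbf{m}}
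\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\calclayout

\title[Potential Automorphy with Prescribed Monodromy]{Hypergeometric Motives and Potential Automorphy with Prescribed Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of A'Campo's theorem that residual Galois representations over CM fields potentially have ordinary automorphic lifts with prescribed monodromy at a given prime. We replace the Dwork family by a hypergeometric family which is maximally unipotent at $t=0$ and has the prescribed Jordan type at $t=\infty$.

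The proof needs no computer search, no evaluation of Jacobi sums or Gamma values, and no case of the weight-monodromy conjecture in mixed characteristic. It applies to every nilpotent operator in every dimension $n\geq 2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix integers $n\geq 2$ and $d\geq n+2$. The group $\mu_d^n$ acts on the affine varieties
\[
X_t:\quad (1-y_1^d)(1-y_2^d)\cdots(1-y_n^d)=t,\qquad y_1\cdots y_n\neq 0 .
\]
For $t\neq 0,1$ and a prime $\ell\equiv 1\pmod d$, each tuple $b=(b_1,\dots,b_n)$ of non-zero residues modulo $d$ cuts out an $n$-dimensional eigenspace of $H^{n-1}_c(X_t,\Q_\ell)$. These families have the following properties, which are made precise in \S\ref{statements} and Lemma \ref{sheaf_lemma}.
\begin{enumerate}
\item[(UM)] The monodromy at $t=0$ is maximally unipotent. The sizes of the Jordan blocks at $t=\infty$ are the multiplicities of the entries of $b$.
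\item[(BM)] If $2\sum b_i\neq 0$ and $\ell$ is large, then the geometric monodromy group modulo $\ell$ contains $\SL_n(\F_\ell)$.
\item[(D)] If $1-t$ is a $d$th power, then the determinant is $\chi_{cyc}^{-n(n-1)/2}$.
\item[(O)] Almost all fibres with $|t|_\ell<1$ are ordinary of weight $0$.
\end{enumerate}
Every partition of $n$ can therefore be realised by writing down a tuple. We use this to reprove and extend the potential automorphy theorem of \cite{acampo}.

\subsection{Families of Motives}

\begin{num}
Harris, Shepherd-Barron and Taylor \cite{HSBT} proved potential automorphy theorems with a symplectic summand of the cohomology of the Dwork family. Barnet-Lamb \cite{BL} and Qian \cite{qian} used summands with monodromy group $\SL_n$. Each of these families has a point of maximally unipotent monodromy.

The summands are hypergeometric \cite{katz_dwork}, with parameters $(\alpha_1,\dots,\alpha_n;\beta_1,\dots,\beta_n)$ in which the $\beta_j$ have to be distinct. To obtain other Jordan types, A'Campo \cite{acampo} varies the $\alpha_i$, and so loses the maximally unipotent point. Regularity of the Hodge--Tate weights then becomes a restrictive combinatorial condition, and the determinant imposes further conditions. A computer search solves them for a list of cases with $n\leq 6$.
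\end{num}

\begin{num}
Our observation is that one should leave the Dwork family and allow repetitions on both sides. The families above are Katz's hypergeometric sheaves \cite{katz_esde} with parameters $(0,\dots,0;b_1,\dots,b_n)$. One degenerate fibre carries the Jordan type. The other stays maximally unipotent, and the K\"unneth formula shows that its Frobenius eigenvalues are exactly $1,q,\dots,q^{n-1}$, whatever $b$ is. From this one calculation we deduce the determinant, the Hodge--Tate weights, and ordinarity on both the Galois and the automorphic side.

For Dwork motives, Qian \cite{qian_ord} proved ordinarity near the maximally unipotent point by constructing semistable models. We use independence of $\ell$ of traces instead, and construct no model.
\end{num}

\subsection{Galois Representations}

\begin{num}
We write $G_F$ for the absolute Galois group of a field $F$. Frobenius elements are geometric, and the cyclotomic character $\chi_{cyc}$ has Hodge--Tate weight $-1$. Given a CM field $F$, a regular algebraic cuspidal representation $\Pi$ of $\GL_n(\A_F)$ and an isomorphism $\iota:\Qbar_\ell\cong\CC$, we write $r_\iota(\Pi)$ for the semisimple Galois representation of \cite{HLTT} and $\overline{r_\iota(\Pi)}$ for its semisimplified reduction. The term $\iota$-ordinary has the meaning of \cite[Definition 5.3]{geraghty}.
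\end{num}

\begin{num}
Let $V$ be a Weil--Deligne representation of a local field with residue field $\F_q$, and let $N$ be its monodromy operator. It is \emph{generic} if there is no non-zero morphism $V\to V(1)$. It is \emph{pure of weight $w$} if the eigenvalues of Frobenius lifts on the $i$th graded piece of the monodromy filtration are $q$-Weil numbers of weight $w+i$. Its \emph{Jordan type} is the partition formed by the block sizes of $N$. We write $\Sp_n$ for the representation of Jordan type $(n)$ on which the Weil group acts through an unramified representation with Frobenius eigenvalues $1,q,\dots,q^{n-1}$.
\end{num}

\begin{theorem}\label{main}
For every $n\geq 2$ there is a constant $c(n)$ for which the following holds. Suppose we are given
\begin{itemize}
\item an integer $d\geq n+2$ and a CM field $F\supset\mu_d$,
\item a prime $p$ not dividing $d$,
\item a prime $\ell>c(n)$ with $\ell\neq p$ and $\ell\equiv 1\pmod d$, and an isomorphism $\iota:\Qbar_\ell\cong\CC$,
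\item a continuous semisimple $\overline\rho:G_F\to\GL_n(\F_\ell)$ of determinant $\overline\chi_{cyc}^{-n(n-1)/2}$,
\item a number field $F^{avoid}\supset F$.
\end{itemize}
Then there is a finite totally real Galois extension $F_2/\Q$, linearly disjoint from $F^{avoid}$ over $\Q$, with the following property. Put $F'=FF_2$. For every partition $\m$ of $n$ there is a regular algebraic cuspidal representation $\Pi_\m$ of $\GL_n(\A_{F'})$ of weight $0$ such that
\begin{enumerate}[(a)]
\item $\overline{r_\iota(\Pi_\m)}\cong\overline\rho|_{G_{F'}}$;
\item $\Pi_\m$ is $\iota$-ordinary at every place above $\ell$;
\item for every place $v\mid p$ of $F'$, the representation $\WD(r_\iota(\Pi_\m)|_{G_{F'_v}})^{F\text{-}ss}$ is pure and generic, of Jordan type $\m$.
\end{enumerate}
\end{theorem}

\begin{num}
This contains the main theorem of \cite{acampo} (Theorem 3.2.1 there), which concerns the parameters $(\alpha_i;\beta_j)$ modulo $d$ in Table 2 of that paper. Every row has $3\leq n\leq 6$ and $d\geq 9$, so $d\geq n+2$. For the constant $C$ take the product of the primes up to $c(n)$. For $\Pi$ take $\Pi_\m$, where $\m$ lists the multiplicities of the $\alpha_i$. For the second representation $\Pi_2$, whose monodromy operator has rank one, take $\Pi_{(2,1,\dots,1)}$. It lives over the same field, and $d$ need not be odd.

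We do not revisit the application to local-global compatibility in \cite{acampo}, which is covered by the work of Matsumoto \cite{matsumoto}.
\end{num}

\begin{num}
The global argument in \S\ref{proof_section} is the prime-switching method of \cite{HSBT}, arranged as in \cite{qian} and \cite{acampo}. Like those two papers, we use Moret-Bailly's theorem, the ordinary lifting theorem of \cite{ten}, and the potential automorphy of symmetric powers of an elliptic curve. We check $\iota$-ordinarity with Varma's theorem \cite{varma}.

The simplification lies in \S\ref{family_section}. Its main inputs are Katz's description of hypergeometric sheaves over finite fields, Deligne's theorem on local monodromy of pure sheaves, Nori's theorem on subgroups of $\GL_n(\F_\ell)$, the de Rham comparison theorem, and Ochiai's theorem on traces. Each is stated where it is used. The following parts of \cite{acampo} are no longer needed: the Griffiths residue calculus and the Picard--Fuchs equation, the classification of hypergeometric groups, the Jacobi sums and Deligne's theorem on Gamma values, Scholze's weight-monodromy theorem, and the computer search.
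\end{num}

\section{The Hypergeometric Family}\label{family_section}

\begin{num}
Let $\cO=\Z[1/d,\mu_d]\subset\CC$. All schemes and base fields in this section are over $\cO$. Put $U=\Gm\setminus\{1\}$ and $Z=\Gm\setminus\mu_d$. The map $u\mapsto 1-u^d$ makes $Z$ a $\mu_d$-torsor over $U$. The varieties $X_t$ are the fibres of the smooth map
\[
f:Z^n\to\Gm,\qquad (y_1,\dots,y_n)\mapsto\prod_i(1-y_i^d),
\]
which is invariant under $H=\mu_d^n$. By resolution of singularities there is a dense open subset $U^\circ\subset U_{\Q(\mu_d)}$ over which $f$ is the complement of a relative normal crossings divisor in a smooth projective family.
\end{num}

\subsection{Statements}\label{statements}
We define the sheaves and list what \S\ref{galois_section} needs from them. The rest of the section contains the proofs.

\begin{definition}
A \emph{parameter} is a tuple $b=(b_1,\dots,b_n)$ of non-zero elements of $\Z/d\Z$. Its \emph{type} is the partition of $n$ given by the multiplicities of its entries. It defines the character $\chi_b(\zeta_1,\dots,\zeta_n)=\prod\zeta_i^{b_i}$ of $H$. For a prime $\ell\equiv1\pmod d$ and an embedding $\lambda:\cO\to\Z_\ell$, let
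\[
M_\lambda=M(b)_\lambda
\]
be the $\lambda\circ\chi_b$-eigenspace of $R^{n-1}f_!\Q_\ell$ on $U_{\cO[1/\ell]}$. By Lemma \ref{sheaf_lemma} it is lisse of rank $n$. We choose a lisse $\Z_\ell$-lattice in it and write $\overline M_\lambda$ for the reduction modulo $\ell$.
\end{definition}

\begin{prop}\label{big_prop}
There is a constant $c(n)\geq n+3$ such that, if $\ell>c(n)$ and $2\sum b_i\neq0$ in $\Z/d\Z$, then the pullback of $\overline M_\lambda$ to $Z$ has geometric monodromy group $\SL_n(\F_\ell)$ over $\Q(\mu_d)$.
\end{prop}

\begin{prop}\label{local_prop}
Let $K/\Q_p$ be finite, where $p\nmid d\ell$, and let $t\in K^\times$. If $|t|<1$, then $\WD(M_{\lambda,t})\cong\Sp_n$. If $|t|>1$, then the Jordan type of $\WD(M_{\lambda,t})$ is the type of $b$. In both cases $\WD(M_{\lambda,t})$ is pure of weight $n-1$.
\end{prop}

\begin{prop}\label{det_prop}
The pullback of $\det M_\lambda$ to $Z_{\Q(\mu_d)}$ is isomorphic to $\chi_{cyc}^{-n(n-1)/2}$.
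\end{prop}

\begin{prop}\label{ordinary_prop}
Let $K/\Q_\ell$ be finite and let $t\in U^\circ(K)$ satisfy $|t|<1$. Then $M_{\lambda,t}$ is potentially semistable and ordinary of weight $0$. The latter means that it has a $G_K$-stable full flag $0=V_0\subset V_1\subset\dots\subset V_n$ such that an open subgroup of inertia acts on $V_j/V_{j-1}$ by $\chi_{cyc}^{1-j}$.
\end{prop}

\begin{prop}\label{global_prop}
Let $F$ be a number field and $t\in U(F)$. At almost all places, $M_{\lambda,t}$ is unramified and the trace of Frobenius is the image under $\lambda$ of an element of $\cO$ which does not depend on $\ell$ or $\lambda$. If $|t|_v<1$ for some finite place $v\nmid d\ell$, then $M_{\lambda,t}$ is an absolutely irreducible representation of $G_F$.
\end{prop}

\subsection{The Sheaves of Katz}
Write $\cL_1*\dots*\cL_n=R\mathrm{mult}_!(\cL_1\boxtimes\dots\boxtimes\cL_n)$, where $\mathrm{mult}:\Gm^n\to\Gm$ is the product map.

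\begin{theorem}[Katz]\label{katz_thm}
Let $k$ be a finite field of characteristic different from $\ell$, and let $\rho_1,\dots,\rho_n$ be non-trivial characters of $k^\times$, not necessarily distinct. Let $\cL_i$ be the Kummer sheaf $\cL_{\rho_i}(1-x)$, extended by zero from $U_k$ to $\mathbb G_{m,k}$. Then $\cL_1*\dots*\cL_n$ is a single sheaf $\cH$ placed in degree $n-1$. On $U_k$ this sheaf is lisse of rank $n$, tame, and pure of weight $n-1$. Moreover:
\begin{itemize}
\item inertia at $0$ acts through one unipotent Jordan block;
\item inertia at $1$ fixes a hyperplane pointwise;
\item at $\infty$, the inertia representation is the direct sum, over the distinct characters $\rho$ among the $\rho_i$, of $\cL_\rho$ tensored with one unipotent block of size $\#\{i:\rho_i=\rho\}$.
\end{itemize}
\end{theorem}

This is \cite[Theorem 8.4.2]{katz_esde} for the disjoint lists $(1,\dots,1)$ and $(\rho_1,\dots,\rho_n)$. Katz's sheaf for the pair $(1;\rho_i)$ is the twist of $\cL_i$ by a constant of weight one, so the weight appears there as $2n-1$. The normalisation used here is that of \cite{katz_dwork}.

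\begin{num}\label{abhyankar}
We pass between characteristics as in \cite[Lemma 1.15]{HSBT}. Let $K/\Q_p$ be finite with residue field $k$, and let $\Delta=\Spec\cO_K[[z]][1/z]$. A finite \'etale cover of $\Delta$ is tame along $z=0$, because this divisor has generic characteristic zero. By Abhyankar's lemma \cite[XIII, 5.2 and 5.3]{SGA1}, the cover splits after making an unramified extension of $K$ and adjoining a root of $z$ of order prime to $p$. Hence there is an exact sequence
\[
1\to I\to\pi_1(\Delta)\to G_k\to1,\qquad I=\prod_{s\neq p}\Z_s(1).
\]
Looking at the action on the roots of $z$, we find:
\begin{enumerate}[(i)]
\item $\pi_1(\Delta)$ is the tame quotient of $G_{k((z))}$, and $G_{\overline K((z))}$ maps onto $I$.
\item If $z_0\in K^\times$ has normalised valuation $e>0$, then the point $z=z_0$ gives a map $G_K\to\pi_1(\Delta)$ over $G_k$. On inertia it is the $e$th power of the tame character.
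\end{enumerate}
\end{num}

\begin{lemma}\label{sheaf_lemma}
The $\lambda\circ\chi_b$-eigenspace of $R^if_!\Q_\ell$ vanishes on $U_{\cO[1/\ell]}$ for $i\neq n-1$. The sheaf $M_\lambda$ is lisse of rank $n$ and pure of weight $n-1$. For any embedding $\cO\to\CC$, the standard loops in $U(\CC)$ act by operators with $\gamma_0\gamma_1\gamma_\infty=1$, where
\begin{itemize}
\item $\gamma_0$ is unipotent with one Jordan block,
\item $\gamma_1-1$ has rank at most one,
\item $\gamma_\infty$ has eigenvalues $\zeta^{b_1},\dots,\zeta^{b_n}$ for a primitive $d$th root of unity $\zeta\in\Z_\ell$, with one Jordan block for each distinct eigenvalue.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cL_i$ be the Kummer sheaf cut out of the torsor $Z\to U$ by the $i$th component of $\lambda\circ\chi_b$, extended by zero to $\Gm$ over $\cO[1/\ell]$. Since $f$ factors through $Z^n\to U^n$, the eigenspace of $Rf_!\Q_\ell$ is $\cL_1*\dots*\cL_n$.

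We show by induction on $j$ that the cohomology sheaves of $\mathcal K_j=\cL_1*\dots*\cL_j$ are lisse on both $B=U$ and $B=\{1\}$. Over either base, $\mathcal K_{j+1}$ is the cohomology with compact supports, in the variable $x$, of $\mathcal K_j(x)\otimes\cL_{j+1}(t/x)$. Any two of the sections $x=0,1,t,\infty$ of $\mathbb P^1_B$ are disjoint or equal. The cohomology sheaves of the integrand are lisse on $x=1$, on $x=t$ and on the complement of the four sections. They are tame, because $B$ has generic characteristic zero. A tame lisse sheaf on the complement of disjoint sections of $\mathbb P^1_B$ has lisse cohomology with compact supports \cite[4.7.1]{katz_se}, so excision completes the induction.

Now restrict to a finite residue field $k$ of $\cO[1/\ell]$ and apply Theorem \ref{katz_thm}. This gives the vanishing, the rank and the weight. By \ref{abhyankar}(i), applied with $z=t$, $1-t$ and $1/t$, it also gives the local monodromy in characteristic zero.
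\end{proof}

\subsection{The Geometric Monodromy}
The next lemma is the argument of \cite[Proposition 3.3]{BH}. The Lie algebra calculation after it is the easy case of the theorem on pseudoreflections in \cite[Theorem 1.4]{katz_esde}, carried out modulo $\ell$.

\begin{lemma}\label{irred_lemma}
The group $\pi_1(U(\CC))$ acts absolutely irreducibly on the fibres of $M_\lambda$ and of $\overline M_\lambda$.
\end{lemma}

\begin{proof}
Let $V$ be either fibre, with scalars extended to an algebraic closure. Suppose that $W$ is a stable subspace other than $0$ and $V$. As $\gamma_1-1$ has rank at most one, $\gamma_1$ acts trivially on $W$ or on $V/W$. On that space $\gamma_\infty=\gamma_0^{-1}$ is unipotent. This is impossible, since $\zeta^{b_i}\not\equiv1\pmod\ell$ for all $i$.
\end{proof}

\begin{num}\label{nori}
We choose $c(n)\geq n+3$ so that Nori's theorem \cite[Theorem B]{nori} holds for $\ell>c(n)$. It says the following. Let $\Gamma\subset\GL_n(\F_\ell)$ be a subgroup, and let $\mathbf G$ be the algebraic group generated by the one-parameter groups $x\mapsto\exp(x\log\gamma)$ for unipotent $\gamma\in\Gamma$. Then $\Gamma$ contains every unipotent element of $\mathbf G(\F_\ell)$.
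\end{num}

\begin{proof}[Proof of Proposition \ref{big_prop}]
Let $\Gamma=\langle\gamma_0,\gamma_1\rangle\subset\GL_n(\F_\ell)$ act on $V=\overline\F_\ell^{\,n}$. Let $\g\subset\mathfrak{sl}(V)$ be the Lie algebra of the group $\mathbf G$ of \ref{nori}. It contains $\log\gamma_0$ and is normalised by $\gamma_1$.

By hypothesis $\delta=\det\gamma_1=\zeta^{-\sum b_i}$ is not $\pm1$ in $\F_\ell$. So $V=L\oplus P$, where $\gamma_1$ acts by $\delta$ on the line $L$ and trivially on $P$. Conjugation by $\gamma_1$ has the three distinct eigenvalues $\delta^{-1},1,\delta$. Therefore
\[
\g=\g_-\oplus\g_0\oplus\g_+,\qquad \g_-\subset\Hom(L,P),\quad \g_+\subset\Hom(P,L),
\]
and $\g_0$ preserves $L$ and $P$. Since $[\g_0,\g_-]\subset\g_-$, the subspace $L\oplus\g_-L$ is stable under $\g$, and hence under $\gamma_0=\exp(\log\gamma_0)$. It is also stable under $\gamma_1$. By Lemma \ref{irred_lemma} it equals $V$, which means that $\g_-=\Hom(L,P)$. The same argument in the dual of $V$ gives $\g_+=\Hom(P,L)$. These two spaces generate $\mathfrak{sl}(V)$. Thus $\mathbf G=\SL_n$, and $\Gamma\supset\SL_n(\F_\ell)$ by \ref{nori}.

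The image of $\pi_1(Z(\CC))$ is a normal subgroup of $\Gamma$ with cyclic quotient, so it contains the perfect group $\SL_n(\F_\ell)$. Finally, $\det\gamma_0=1$ and $\det\gamma_1^d=\det\gamma_\infty^d=1$ on $M_\lambda$, and $Z\to U$ is totally ramified over $1$ and $\infty$. So the pullback of $\det M_\lambda$ has trivial monodromy around each point of $\mathbb P^1\setminus Z$. Hence, for any $b$ and $\lambda$,
\begin{equation}\label{geom_det}
\det M_\lambda\text{ is geometrically constant on }Z,
\end{equation}
and the image is exactly $\SL_n(\F_\ell)$.
\end{proof}

\subsection{The Arithmetic Monodromy}
The following lemma is modelled on Deligne's calculation for Kloosterman sheaves \cite[Sommes trig., \S7]{SGA45}.

\begin{lemma}\label{frobenius_lemma}
In Theorem \ref{katz_thm}, Frobenius acts trivially on the line $\cH^{I_0}$ of inertia invariants at $0$.
\end{lemma}

\begin{proof}
All cohomology is taken over $\overline k$. Since $\rho_i\neq1$, the sheaf $\cL_{\rho_i}(1-x)$ on $\A^1\setminus\{1\}$ has no cohomology with compact supports. Its stalk at $x=0$ is the trivial representation of $G_k$. By excision, $H^*_c(\Gm,\cL_i)$ is this trivial representation, placed in degree one. By the K\"unneth formula,
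\[
H^1_c(\Gm,\cH)=\bigotimes_i H^1_c(\Gm,\cL_i)
\]
is trivial too. For $j:\Gm\to\A^1$ we have the exact sequence
\[
H^0_c(\A^1,j_*\cH)\to\cH^{I_0}\to H^1_c(\Gm,\cH).
\]
A section with compact support vanishes at the generic point, so the first map is zero. Hence the second is injective.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local_prop}]
Map the scheme $\Delta$ of \ref{abhyankar} to $U$ by $z\mapsto z$ if $|t|<1$, and by $z\mapsto1/z$ if $|t|>1$. Then $t$ is the image of a point $z_0$ of valuation $e>0$. The sheaf $M_\lambda$ defines a representation $V$ of $\pi_1(\Delta)$. Let $N$ be the logarithm of the unipotent part of a generator of $I$. By Theorem \ref{katz_thm}, its Jordan type is $(n)$ in the first case and the type of $b$ in the second.

By \ref{abhyankar}(i), $V$ is the local representation at $0$ or $\infty$ of the sheaf $\cH$ on $U_k$, which is pure of weight $n-1$. Deligne's theorem \cite[1.8.4]{weil2} says that Frobenius lifts then act with weight $n-1+i$ on the $i$th graded piece of the monodromy filtration of $N$.

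The representation $M_{\lambda,t}$ is the pullback of $V$ along the map of \ref{abhyankar}(ii). So its monodromy operator is $eN$, which has the same filtration and Jordan type as $N$. Frobenius lifts map to Frobenius lifts, so $\WD(M_{\lambda,t})$ is pure of weight $n-1$.

If $|t|<1$, then inertia acts unipotently, and a Frobenius lift $\Phi$ acts trivially on $\ker N$ by Lemma \ref{frobenius_lemma}. The relation $N\Phi=q\Phi N$ shows that $\Phi$ acts on $\ker N^{j+1}/\ker N^j$ by $q^j$. Thus $\WD(M_{\lambda,t})\cong\Sp_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{det_prop}]
By \eqref{geom_det}, the pullback comes from a character $\psi$ of $G_{\Q(\mu_d)}$. Let $v$ be a place above a prime $p\nmid d\ell$. The point $u=1+p$ of $Z$ has $0<|1-u^d|_v<1$. By Proposition \ref{local_prop}, $\psi$ is unramified at $v$ and sends Frobenius to $q_v^{0+1+\dots+(n-1)}$. The Chebotarev density theorem gives $\psi=\chi_{cyc}^{-n(n-1)/2}$.
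\end{proof}

\subsection{Ordinarity and Irreducibility}

\begin{num}\label{padic}
Let $K/\Q_\ell$ be finite and let $Y$ be a variety over $K$. We use two general facts.
\begin{enumerate}[(i)]
\item The representations $H^i_c(Y_{\overline K},\Q_\ell)$ are potentially semistable \cite{kisin}. If $Y$ is smooth, then $D_{dR}$ takes them functorially to $H^i_{dR,c}(Y/K)$ with its Hodge filtration (\cite{beilinson} and Poincar\'e duality).
\item For a Frobenius lift $\Phi\in G_K$ and a prime $s$, put
\[
e_s(Y,\Phi)=\sum_i(-1)^i\tr\bigl(\Phi\mid\WD(H^i_c(Y_{\overline K},\Q_s))\bigr),
\]
where $\WD$ is Fontaine's functor if $s=\ell$. If $Y$ is smooth and proper, this is a rational number independent of $s$, the case $s=\ell$ included (\cite{ochiai}; see also \cite[\S1]{TY}).
\end{enumerate}
The conclusion of (ii) extends to every $Y$. Indeed, $\WD$ is exact, so $e_s$ is additive for the decomposition of a variety into a closed subvariety and its complement. By resolution of singularities, the smooth projective varieties generate the Grothendieck group of varieties over $K$.
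\end{num}

\begin{proof}[Proof of Proposition \ref{ordinary_prop}]
By \ref{padic}(i), $M_{\lambda,t}$ becomes semistable over a finite Galois extension $K'/K$. Let $D$ be its filtered $(\varphi,N)$-module over $K'$, which carries an action of $\Gal(K'/K)$. Let $h_1\leq\dots\leq h_n$ be the Hodge--Tate weights.

\emph{Step 1: the slopes of $D$ are $0,1,\dots,n-1$.}
Fix a Frobenius lift $\Phi\in G_K$. Let $a\geq1$ and $h\in H$. Then $\Phi^a$ is a Frobenius lift for the unramified extension $K_a/K$ of degree $a$. Twist $X_t$ by the unramified homomorphism $G_{K_a}\to H$ which sends $\Phi^a$ to $h$. On each $H$-eigenspace of the cohomology this is a twist by an unramified character, and $\WD$ commutes with such twists. Applying \ref{padic} to the twisted variety, we see that
\[
\sum_i(-1)^i\tr\bigl(\Phi^ah\mid\WD(H^i_c(X_{t,\overline K},\Q_s))\bigr)
\]
is the same rational number for all primes $s\equiv1\pmod d$. Average it against $\chi_b(h)^{-1}$. By Lemma \ref{sheaf_lemma} only $i=n-1$ survives. So there is an element $\tau_a\in\Q(\mu_d)$ such that
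\[
\tr(\Phi^a\mid\WD(M_{\nu,t}))=\nu(\tau_a)
\]
for every such $s$ and every $\nu:\cO\to\Z_s$. Taking $s\neq\ell$, Proposition \ref{local_prop} gives $\tau_a=\sum_{j=0}^{n-1}q^{aj}$, where $q$ is the size of the residue field of $K$. Taking $\nu=\lambda$, we conclude that $\Phi$ has eigenvalues $1,q,\dots,q^{n-1}$ on $\WD(M_{\lambda,t})$. This gives the slopes.

\emph{Step 2: $h_{j+1}\leq h_j+1$ for all $j$.}
Over $U^\circ_K$, consider the $\lambda\circ\chi_b$-eigenspace of the relative de Rham cohomology of $f$ with compact supports, in degree $n-1$. It is a vector bundle with a connection $\nabla$ and a Hodge filtration by subbundles, and Griffiths transversality gives $\nabla\Fil^{i+1}\subset\Fil^i\otimes\Omega^1$. By \ref{padic}(i), the $h_j$ are the jumps of this filtration.

After embedding $K$ in $\CC$, the horizontal sections form the local system $M_\lambda\otimes_{\Q_\ell}\CC$, which is irreducible by Lemma \ref{irred_lemma}. If $\gr^i=0$, then $\Fil^{i+1}=\Fil^i$ is stable under $\nabla$, so it is zero or everything. Hence the set of jumps is an interval of integers.

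\emph{Step 3: conclusion.}
Let $D_j\subset D$ be the part of slope less than $j$. It has dimension $j$ and is stable under $\varphi$, $N$ and $\Gal(K'/K)$. Weak admissibility gives
\begin{equation}\label{polygon}
h_1+\dots+h_j\leq t_H(D_j)\leq t_N(D_j)=0+1+\dots+(j-1),
\end{equation}
with equality throughout for $j=n$. The case $j=1$ gives $h_1\leq0$, and the cases $j=n-1$ and $j=n$ give $h_n\geq n-1$. By Step 2, $h_j=j-1$ for all $j$.

Thus \eqref{polygon} is always an equality. Each $D_j$ is therefore weakly admissible, and comes from a $G_K$-stable subspace $V_j\subset M_{\lambda,t}$. Over $K'$, the line $V_j/V_{j-1}$ is a semistable $\Q_\ell$-valued character of weight $j-1$, hence an unramified twist of $\chi_{cyc}^{1-j}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{global_prop}]
At almost all places, $t$ is an integral point of $U_{\cO[1/\ell]}$. There $M_{\lambda,t}$ is unramified and pure of weight $n-1$. By the Grothendieck trace formula, the trace of Frobenius is
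\[
(-1)^{n-1}\sum_{x_1\cdots x_n=t}\ \prod_i\rho_i(1-x_i).
\]
Here the $x_i$ run over the residue field, and each $\rho_i$ is the composite of $\lambda$ with a $\mu_d$-valued character determined by $b_i$. This proves the first claim.

For the second we adapt an argument of \cite{TY}. Let $W\subset M_{\lambda,t}\otimes\Qbar_\ell$ be a subrepresentation of dimension $j>0$. By \ref{padic}(i) the character $\det W$ is de Rham, so it comes from an algebraic Hecke character. It therefore has the same weight at all finite places not above $\ell$. At almost all places this weight is $j(n-1)$. At $v$, Proposition \ref{local_prop} forces $W=\ker N^j$, where the Frobenius eigenvalues are $1,q_v,\dots,q_v^{j-1}$. So the weight is also $j(j-1)$, and $j=n$.
\end{proof}

\section{Applications to Galois Representations}\label{galois_section}

\subsection{Preliminaries}
We state the three global theorems that we use, followed by two standard local lemmas.

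\begin{theorem}[Moret-Bailly, in the form {\cite[Proposition 2.1]{HSBT}}]\label{MB}
Let $T/\Q$ be a smooth geometrically connected variety with $T(\R)\neq\emptyset$, and let $L/\Q$ be a finite Galois extension. For each $s$ in a finite set of primes, let $\Omega_s\subset T(\Qbar_s)$ be non-empty, open and $G_{\Q_s}$-stable. Then there are a finite totally real Galois extension $F_1/\Q$, linearly disjoint from $L$, and a point of $T(F_1)$ which lies in $\Omega_s$ under every embedding $F_1\to\Qbar_s$, for every such $s$.
\end{theorem}

\begin{theorem}[{\cite[Corollary 7.2.4]{ten}}]\label{seed}
Let $E/\Q$ be an elliptic curve without complex multiplication, and put $r_{E,s}=H^1(E_{\Qbar},\Q_s)$. Let $L_1$ be a number field. There are finite Galois extensions $L_2/\Q$ and $F^{suff}/\Q$ such that
\begin{itemize}
\item $L_2$ is linearly disjoint from $L_1$;
\item $F^{suff}$ is totally real and linearly disjoint from $L_1L_2$;
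\item over every totally real number field containing $F^{suff}$ and linearly disjoint from $L_2$, the system $(\Sym^{n-1}r_{E,s})_s$ is attached to a regular algebraic cuspidal representation of $\GL_n$ of weight $0$.
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[Theorem 6.1.2]{ten}, in weight $0$}]\label{lifting}
Let $F$ be a CM field, $\ell>n$ a prime and $\iota:\Qbar_\ell\cong\CC$. Let $r:G_F\to\GL_n(\Qbar_\ell)$ be continuous and unramified almost everywhere. Assume:
\begin{enumerate}[(1)]
\item at all places above $\ell$, $r$ is potentially semistable and ordinary of weight $0$;
\item $\overline r$ is absolutely irreducible, and $\overline r(G_{F(\mu_\ell)})$ is enormous \cite[6.2.28]{ten};
\item $\overline r$ is decomposed generic: some prime $s\neq\ell$ splits completely in $F$, and at each place above $s$, $\overline r$ is unramified and no two Frobenius eigenvalues have ratio $s$;
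\item $\overline r(\sigma)$ is a scalar for some $\sigma\in G_F\setminus G_{F(\mu_\ell)}$;
\item $\overline r\cong\overline{r_\iota(\pi)}$ for an $\iota$-ordinary regular algebraic cuspidal representation $\pi$ of $\GL_n(\A_F)$.
\end{enumerate}
Then $r\cong r_\iota(\Pi)$ for a regular algebraic cuspidal representation $\Pi$ of weight $0$.
\end{theorem}

\begin{lemma}\label{generic_lemma}
If a Weil--Deligne representation is pure, then its Frobenius semisimplification $V$ is pure and generic.
\end{lemma}

\begin{proof}
Frobenius semisimplification changes neither $N$ nor the eigenvalues on the graded pieces, so $V$ is pure. Then $\End(V)$ is pure of weight $0$, since monodromy filtrations are compatible with duals and tensor products \cite[1.6.9]{weil2}. The kernel of $N$ on $\End(V)$ therefore has weights at most $0$. A morphism $V\to V(1)$ is an element of this kernel on which Frobenius acts by $q$. As $q$ has weight $2$, the morphism is zero.
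\end{proof}

Obtaining ordinarity from a Steinberg component is a familiar device; compare \cite{BLGHT} and \cite[\S5]{geraghty}.

\begin{lemma}\label{steinberg_lemma}
Let $F$ be a CM field and $\pi$ a regular algebraic cuspidal representation of $\GL_n(\A_F)$ of weight $0$. Let $s\neq s'$ be primes and $\iota':\Qbar_{s'}\cong\CC$. Suppose that $\WD(r_{\iota'}(\pi)|_{G_{F_v}})\cong\Sp_n$ for all $v\mid s$. Then $\pi$ is $\iota$-ordinary for every $\iota:\Qbar_s\cong\CC$.
\end{lemma}

\begin{proof}
Varma's theorem \cite{varma} says that $\WD(r_{\iota'}(\pi)|_{G_{F_v}})$ and $\operatorname{rec}(\pi_v|\det|^{(1-n)/2})$ have the same semisimplification. So $\pi_v$ has the supercuspidal support of the Steinberg representation. Since $\pi$ is cuspidal, $\pi_v$ is generic, and hence it is the Steinberg representation \cite[Theorem 9.7]{zelevinsky}. In weight $0$, ordinarity is tested by the Hecke operators of the matrices $\diag(\varpi_v1_j,1_{n-j})$, with no rescaling. They act by $1$ on the Iwahori-fixed line of the Steinberg representation.
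\end{proof}

\subsection{The Potential Automorphy Theorem}\label{proof_section}

\begin{proof}[Proof of Theorem \ref{main}]
Take $c(n)$ from Proposition \ref{big_prop}. For each partition $\m\neq(n)$, the elementary Lemma \ref{parameter_lemma} below gives a parameter $b_\m$ of type $\m$ which satisfies the hypothesis of that proposition. For $b_{(n)}$ take any one of these parameters.

\emph{Step 1: an auxiliary prime and an elliptic curve.}
Let $L_0$ be the normal closure of $F^{avoid}$ over $\Q$. Choose a prime $\ell'\equiv1\pmod d$ which is unramified in $L_0$ and larger than $\ell$, $p$, $2n+7$ and $[L_0:\Q]$. Fix $\iota':\Qbar_{\ell'}\cong\CC$. Let $\lambda$ and $\lambda'$ be the restrictions of $\iota^{-1}$ and $\iota'^{-1}$ to $\cO$, and fix an embedding $\cO\to F$.

The curve $E:y^2+xy=x^3+\ell'$ has $c_4=1$, so it is semistable. It has split multiplicative reduction at $\ell'$, and hence no complex multiplication. For a semistable curve over $\Q$, the Galois action modulo any prime $\geq11$ is surjective \cite[Theorem 4]{mazur}. So the reduction $\overline r_E$ of $r_{E,\ell'}$ has image $\GL_2(\F_{\ell'})$. The subgroup $\overline r_E(G_{L_0})$ is normal of index less than $\ell'$, so it contains all unipotent elements. Its determinant is surjective, because $\ell'$ is unramified in $L_0$. Hence $\overline r_E(G_{L_0})=\GL_2(\F_{\ell'})$.

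Apply Theorem \ref{seed} to $E$ and $L_1=L_0(E[\ell'])$ to obtain $L_2$ and $F^{suff}$.

\emph{Step 2: choosing the fibres.}
Let $Z^\circ\subset Z_F$ be the preimage of $U^\circ$. For each $\m$, Proposition \ref{det_prop} lets us fix isomorphisms
\[
\det\overline M(b_\m)_\lambda\cong\det\overline\rho,\qquad
\det\overline M(b_\m)_{\lambda'}\cong\det\Sym^{n-1}\overline r_E
\]
of sheaves on $Z^\circ$. Let $T_\m\to Z^\circ$ be the finite \'etale cover which classifies pairs of isomorphisms
\begin{equation}\label{level}
\overline M(b_\m)_\lambda\cong\overline\rho,\qquad
\overline M(b_\m)_{\lambda'}\cong\Sym^{n-1}\overline r_E
\end{equation}
with these determinants. Its geometric fibres are torsors under $\SL_n(\F_\ell)\times\SL_n(\F_{\ell'})$. By Proposition \ref{big_prop}, the geometric fundamental group of $Z^\circ$ maps onto each factor. The only simple quotients of the factors are the non-isomorphic groups $\PSL_n(\F_\ell)$ and $\PSL_n(\F_{\ell'})$. By Goursat's lemma the fundamental group maps onto the product, so $T_\m$ is geometrically connected.

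Put $T=\Res_{F/\Q}\prod_\m T_\m$. It is smooth and geometrically connected, and it has real points because $F$ is totally imaginary. Let $t_\m$ denote the coordinate on $U$ of the factor $T_\m$. For $s\in\{\ell,\ell',p\}$, define $\Omega_s\subset T(\Qbar_s)$ by requiring, at every embedding $F\to\Qbar_s$, that
\begin{equation}\label{conditions}
|t_\m|_s>1\quad\text{if $s=p$ and $\m\neq(n)$},\qquad |t_\m|_s<1\quad\text{otherwise}.
\end{equation}
These sets are non-empty, open and Galois stable. Theorem \ref{MB}, with $L=L_1L_2F^{suff}$, gives a field $F_1$ and a point of $T(F_1)=\prod_\m T_\m(FF_1)$.

Put $F_2=F_1F^{suff}$ and $F'=FF_2$. By construction, the degree of the compositum of $L_1$, $L_2$, $F^{suff}$ and $F_1$ is the product of their degrees. It follows that $F_2$ is linearly disjoint from $L_1\supset F^{avoid}$. It also follows that $F^+F_2$ is linearly disjoint from $L_2$, where $F^+\subset L_1$ is the maximal totally real subfield of $F$. We have found points $t_\m\in U^\circ(F')$ which satisfy \eqref{conditions} at all places above $\ell\ell'p$, and at which \eqref{level} holds as representations of $G_{F'}$.

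\emph{Step 3: automorphy.}
Fix $\m$, and write $t=t_\m$ and $M=M(b_\m)$. We apply Theorem \ref{lifting} over $F'$, at the prime $\ell'$, to $r=M_{\lambda',t}$. Its reduction is $\Sym^{n-1}\overline r_E$. Hypothesis (1) is Proposition \ref{ordinary_prop}.

By linear disjointness, $\overline r_E$ identifies $\Gal(L_1F_2/L_0F_2)$ with $\GL_2(\F_{\ell'})$. In particular $\overline r_E(G_{F'(\mu_{\ell'})})=\SL_2(\F_{\ell'})$. As $\ell'>2n+7$, the image of this group under $\Sym^{n-1}$ is absolutely irreducible and enormous \cite[Lemma 7.1.6(2)]{ten}. This is (2).

Let $a$ generate $\F_{\ell'}^\times$. The scalar matrix $a$ has determinant different from $1$, which gives (4). By the Chebotarev density theorem, there is a prime $s$, unramified in $L_1F_2$, whose Frobenius class contains $\diag(a,a^{-1})\in\Gal(L_1F_2/L_0F_2)$. It splits completely in $L_0F_2\supset F'$, and $s\equiv1\pmod{\ell'}$. The eigenvalues $a^{n-1},a^{n-3},\dots,a^{1-n}$ are distinct, which gives (3).

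By Theorem \ref{seed}, the system $(\Sym^{n-1}r_{E,s})_s$ is automorphic over $F^+F_2$. It remains irreducible over $F'$, so quadratic base change \cite{AC} gives a cuspidal representation $\pi$ of $\GL_n(\A_{F'})$ of weight $0$. At each place above $\ell'$, $E$ is a Tate curve, and so $\WD(\Sym^{n-1}r_{E,\ell})\cong\Sp_n$. By Lemma \ref{steinberg_lemma}, $\pi$ is $\iota'$-ordinary. This is (5).

We obtain a cuspidal representation $\Pi_\m$ of weight $0$ with $r_{\iota'}(\Pi_\m)\cong M_{\lambda',t}\otimes\Qbar_{\ell'}$.

\emph{Step 4: the properties of $\Pi_\m$.}
By Proposition \ref{global_prop}, $r_\iota(\Pi_\m)$ and $M_{\lambda,t}$ have the same Frobenius traces at almost all places. By the same proposition $M_{\lambda,t}$ is absolutely irreducible, since $|t|_v<1$ for $v\mid\ell'$. Hence
\[
r_\iota(\Pi_\m)\cong M_{\lambda,t}\otimes\Qbar_\ell .
\]
Now (a) follows from \eqref{level}; note that $\overline\rho|_{G_{F'}}$ is semisimple because $F'/F$ is Galois.

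For $v\mid\ell$ we have $|t|_v<1$, so $\WD(r_{\iota'}(\Pi_\m)|_{G_{F'_v}})\cong\Sp_n$ by Proposition \ref{local_prop}. Lemma \ref{steinberg_lemma} gives (b).

For $v\mid p$, Proposition \ref{local_prop} and \eqref{conditions} show that $\WD(M_{\lambda,t}|_{G_{F'_v}})$ is pure of Jordan type $\m$. Lemma \ref{generic_lemma} gives (c).
\end{proof}

\section{Choosing Hypergeometric Parameters}

It remains to supply the parameters used in \S\ref{proof_section}. The following lemma takes the place of the search in \cite[\S4]{acampo}.

\begin{lemma}\label{parameter_lemma}
Let $d\geq n+2$, and let $m_1\geq\dots\geq m_r$ be a partition of $n$ with $r\geq2$. There is a parameter $b$ of this type with $2\sum b_i\neq0$ in $\Z/d\Z$.
\end{lemma}

\begin{proof}
For $x\in\{r,r+1\}$ consider
\[
b=(\underbrace{1,\dots,1}_{m_1},\ \dots,\ \underbrace{r-1,\dots,r-1}_{m_{r-1}},\ \underbrace{x,\dots,x}_{m_r}).
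\]
Both tuples are parameters of the given type, since $r+1<d$. The two values of $2\sum b_i$ differ by $2m_r$, and $0<2m_r\leq n<d$. So at least one of them is non-zero modulo $d$.
\end{proof}

\begin{example}
For the partition $(3,1)$ and $d=18$ we may take $b=(1,1,1,2)$. The search in \cite{acampo} found no suitable Dwork motive with $d\leq30$ for the four partitions of $6$ in the table below. The parameters shown work for $d=9$.
\[
\begin{array}{l|l|c}
\m & b & 2\sum b_i \bmod 9\\ \hline
2,2,2 & 1,1,2,2,3,3 & 6\\
3,2,1 & 1,1,1,2,2,3 & 2\\
2,2,1,1 & 1,1,2,2,3,4 & 8\\
3,1,1,1 & 1,1,1,2,3,4 & 6
\end{array}
\]
\end{example}

\end{document}
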